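\documentclass{amsart}
\usepackage{times,hyperref,tikz}
\usepackage[english]{babel}

\def\proc#1{\medbreak\noindent{\it #1}\hspace{1ex}\ignorespaces}
\def\ep{\noindent{\hfill $\Box$}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\title[The isomorphism problem for beta transformations]{The isomorphism problem for positive, negative and generalised beta transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all $\beta>1$ for which the $\beta$-transformation and the $(-\beta)$-transformation are isomorphic as measure-preserving systems. Kalle studied this problem for $\beta<2$. From the golden ratio on, the two maps are isomorphic exactly when the orbit of~$1$ is non-increasing under one of them. Below the golden ratio, where the invariant density of the $(-\beta)$-transformation has gaps, they are isomorphic for one explicit sequence of bases. All the bases that occur are Pisot numbers.

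More generally, we classify G\'ora's generalised $\beta$-transformations up to isomorphism, for every base and every signature. The joint distribution of the numbers of preimages of a point turns out to be a complete invariant.
\end{abstract}

\section{Introduction}
Let $\beta>1$ be a real number, and let $\{x\}$ denote the fractional part of~$x$. We consider the \emph{$\beta$-transformation} and the \emph{$(-\beta)$-transformation} of $[0,1]$,
\[
T_\beta(x)=\{\beta x\}\,,\qquad T_{-\beta}(x)=\{-\beta x\}\,.
\]
The first map goes back to R\'enyi~\cite{Renyi} and Parry~\cite{Parry}. The second is the map of Ito and Sadahiro~\cite{IS}, up to an affine change of coordinates and its values at finitely many points. Figure~\ref{f:1} shows an example of each.

Both maps belong to a family introduced by G\'ora~\cite{Gora}. A \emph{signature} is a vector $E=(E_0,\dots,E_{\lceil\beta\rceil-1})$ with entries $\pm1$, and the corresponding \emph{generalised $\beta$-transformation} is
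\[
T(x)=\{s(x)\,\beta x\}\,,\qquad\text{where}\quad
s(x)=\begin{cases}E_{\lfloor\beta x\rfloor}&\text{if }\beta x\notin\mathbb{Z},\\ 0&\text{if }\beta x\in\mathbb{Z}.\end{cases}
\]
The signature thus prescribes which branches increase and which decrease. Such a map has a unique invariant probability measure~$\mu$ that is absolutely continuous with respect to the Lebesgue measure~$\lambda$, and the density~$h$ of~$\mu$ has bounded variation \cite{LaY,LiY,Gora}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4]
\small
\draw(0,0)rectangle(1,1);
\draw[thick](0,0)--(.4302,1) (.4302,0)--(.8603,1) (.8603,0)--(1,.3247);
\draw[dotted](.3247,0)--(.3247,1) (.7549,0)--(.7549,1) (0,.3247)--(1,.3247) (0,.7549)--(1,.7549);
\node[below]at(.16,0){$R'_0$};\node[below]at(.54,0){$R'_2$};\node[below]at(.88,0){$R'_1$};
\begin{scope}[shift={(1.4,0)}]
\draw(0,0)rectangle(1,1);
\draw[thick](0,1)--(.4302,0) (.4302,1)--(.8603,0) (.8603,1)--(1,.6753);
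\draw[dotted](.4302,0)--(.4302,1) (.6753,0)--(.6753,1) (0,.4302)--(1,.4302) (0,.6753)--(1,.6753);
\node[below]at(.21,0){$R_2$};\node[below]at(.55,0){$R_1$};\node[below]at(.84,0){$R_0$};
\end{scope}
\end{tikzpicture}
\caption{The maps $T_\beta$ (left) and $T_{-\beta}$ (right) for $\beta^3=3\beta^2-2\beta+1$. An isomorphism between them matches $R_i$ with $R'_i$.}
\label{f:1}
\end{figure}

Two such maps $T$ and $T'$ are \emph{isomorphic}, written $T\cong T'$, if there is a bimeasurable bijection~$\phi$ between forward invariant sets of full $\mu$- and $\mu'$-measure with $\phi\circ T=T'\circ\phi$ and $\phi_*\mu=\mu'$. Since the entropy of~$\mu$ is $\log\beta$, isomorphic maps have the same base, and we only compare maps with the same base.

Liao and Steiner~\cite{LS} proved that $T_{-\beta}$ is exact for every $\beta>1$, as $T_\beta$ is by Rohlin~\cite{Rohlin}. The natural extensions of the two maps are therefore Bernoulli shifts of equal entropy~\cite{Bowen}, and they are isomorphic by Ornstein's theorem. For the maps themselves, entropy is far from a complete invariant; see Parry and Walters~\cite{PW} for further invariants of endomorphisms, and Ashley, Marcus and Tuncel~\cite{AMT} for one-sided Markov chains.

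The isomorphism problem for $T_\beta$ and $T_{-\beta}$ was taken up by Kalle~\cite{Kalle}. For $1<\beta<2$, she found that the answer is given by the \emph{multinacci numbers}, which are defined by $\beta^n=\beta^{n-1}+\dots+\beta+1$ with $n\ge2$. Related similarities between the bases $\beta$ and $-\beta$ were obtained for confluent Parry numbers in~\cite{DMV}, and the different question of when two invariant measures coincide is studied in~\cite{HLS}. To our knowledge, the isomorphism problem has remained open for $\beta>2$, and so has the problem for general signatures.

We solve both problems. Theorem~\ref{t:pm} lists all bases with $T_\beta\cong T_{-\beta}$. They form three families. The first contains the multinacci numbers. The second adds new bases only for $\beta>2$. The third lies below the golden ratio, and its isomorphisms appear only after removing an interval on which the invariant density of $T_{-\beta}$ vanishes. Theorems~\ref{t:large} and~\ref{t:small} classify all generalised $\beta$-transformations.

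As in~\cite{LS}, we read the structure of the map from the relative positions of the points in the orbit of~$1$. We combine this with the counting of preimages, a classical invariant that Kalle also used. The intervals $[0,T^k(1)]$ can be recovered from the numbers of preimages, and they are totally ordered by inclusion. An isomorphism thus places two such chains of sets in one space, and we determine when this is possible. For small bases, we rely on the description of the gaps and on the exactness theorem in~\cite{LS}.

The results are stated in Section~\ref{s:main}. Section~\ref{s:pre} relates preimages to the orbit of~$1$, and Section~\ref{s:constr} constructs the isomorphisms. Sections~\ref{s:chains} and~\ref{s:gaps} show that there are no others, first for maps without gaps and then for maps with gaps. Section~\ref{s:proofs} assembles the proofs and ends with examples.

\section{Main results}\label{s:main}
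Throughout the paper, we write
\[
t_k=T_\beta^k(1)\,,\qquad v_k=T_{-\beta}^k(1)\qquad(k\ge0)\,.
\]
With our definition of the maps, an orbit that reaches~$0$ stays there. Let $\gamma_1>\gamma_2>1$ be defined by $\gamma_1^2=\gamma_1+1$ and $\gamma_2^3=\gamma_2+1$.

\begin{theo}\label{t:pm}
Let $\beta>1$. Then $T_\beta\cong T_{-\beta}$ if and only if one of the following conditions holds:
\begin{enumerate}
\item[(i)] $t_0\ge t_1\ge t_2\ge\cdots$,
\item[(ii)] $v_0\ge v_1\ge v_2\ge\cdots$,
\item[(iii)] $\beta^{2j+1}=\beta^{2j}+\beta^{2j-2}+\dots+\beta^2+1$ for some $j\ge1$.
\end{enumerate}
\end{theo}

Multiplication by $\beta^2-1$ shows that the equation in~(iii) is equivalent to
\begin{equation}\label{e:iii}
\beta^{2j+1}(1+\beta-\beta^2)=1\,.
\end{equation}
In particular, (iii) implies $\beta<\gamma_1$. For these bases, $T_{-\beta}$ has a gap, which is a null set for its invariant measure but not for~$\lambda$. If one asks for a conjugacy on the whole interval, this family disappears, and Kalle's list is what remains for $\beta<2$.

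\begin{cor}\label{c:leb}
There is a conjugacy between $T_\beta$ and $T_{-\beta}$ that is a bijection of $[0,1]$ modulo Lebesgue null sets, and preserves these sets in both directions, if and only if \textup{(i)} or \textup{(ii)} holds. For $1<\beta<2$, this means that $\beta$ is a multinacci number.
\end{cor}

\proc{Proof.}
The invariant measure of $T_\beta$ is equivalent to~$\lambda$. Such a conjugacy sends it to a $T_{-\beta}$-invariant measure equivalent to~$\lambda$, so it is an isomorphism, and $\beta\ge\gamma_1$ by Lemma~\ref{l:support}. Hence (i) or (ii) holds. Conversely, the isomorphism of Proposition~\ref{p:monotone} preserves~$\lambda$. The last statement is in Lemma~\ref{l:multinacci}.
\ep\medbreak

For a generalised $\beta$-transformation~$T$, set
\[
u_k=T^k(1)\quad(k\ge0)\,,\qquad s_k=s(u_{k-1})\quad(k\ge1)\,.
\]
We call $(s_k)_{k\ge1}$ the \emph{sign sequence} of~$T$. It determines the orbit of~$1$, because $u_k=\{s_k\beta u_{k-1}\}$, and $s_k=0$ holds exactly when $u_k=0$. The sequence is \emph{positive} if it does not contain~$-1$, and \emph{negative} if it does not contain~$1$. In these cases it is the sign sequence of $T_\beta$ and of $T_{-\beta}$ respectively.

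\begin{theo}\label{t:large}
Let $\beta\ge2$. Two generalised $\beta$-transformations are isomorphic if and only if
\begin{itemize}
\item they have the same sign sequence, or
\item one sign sequence is positive, the other is negative, and $\beta$ satisfies \textup{(i)} or~\textup{(ii)}.
\end{itemize}
\end{theo}

\begin{cor}\label{c:ae}
For almost every $\beta>2$, the $2^{\lceil\beta\rceil}$ generalised $\beta$-transformations are pairwise non-isomorphic.
\end{cor}

\proc{Proof.}
Faller and Pfister~\cite{FP} showed that, for each signature and almost every~$\beta$, the orbit of~$1$ is equidistributed for the measure of maximal entropy, which is~$\mu$. By Lemma~\ref{l:support}, this orbit is then dense. It visits every branch, so the sign sequence determines the signature. A dense orbit is not monotone, and Theorem~\ref{t:large} applies.
\ep\medbreak

For $1<\beta<2$, there are four maps: $T_\beta$, $T_{-\beta}$, the tent map $\Lambda_\beta$ with signature $(1,-1)$, and the map $V_\beta$ with signature $(-1,1)$.

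\begin{theo}\label{t:small}
Let $1<\beta<2$. Then $\Lambda_\beta\cong V_\beta$. If $\beta$ is a multinacci number, all four maps are isomorphic. If $\beta$ satisfies \textup{(iii)}, then $T_\beta\cong T_{-\beta}$. No other two of these maps are isomorphic.
\end{theo}

Let $F=\{h>0\}$, and let
\[
N_k(y)=\#\{x\in F\mid T^k(x)=y\}\,.
\]
The \emph{preimage law} of~$T$ is the distribution of the sequence $(N_k)_{k\ge1}$ with respect to~$\mu$.

\begin{theo}\label{t:law}
For any $\beta>1$, two generalised $\beta$-transformations are isomorphic if and only if they have the same preimage law.
\end{theo}

A base for which the orbit of~$1$ under $T_\beta$ or $T_{-\beta}$ is finite is a Perron number; the negative case is proved in~\cite{LS}. An isomorphism between the two maps forces more.

\begin{theo}\label{t:pisot}
If $T_\beta\cong T_{-\beta}$, then $\beta$ is a Pisot number.
\end{theo}

\section{Preimages and the orbit of 1}\label{s:pre}
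From now on, sets and functions are considered modulo Lebesgue null sets, except when we follow individual orbits. We write $f\equiv g$ if $f-g$ is constant on $[0,1]$. Objects attached to a second map~$T'$ carry a prime. Define
\[
Lf(y)=\sum_{T(x)=y}f(x)\,.
\]
Then $N_k=L^k\one_F$, $\int Lf\,d\lambda=\beta\int f\,d\lambda$, and $Lh=\beta h$. The last identity shows that $T(F)=F$.

\begin{lemma}\label{l:invariant}
Isomorphic maps have the same preimage law.
\end{lemma}

\proc{Proof.}
Let $\phi$ be an isomorphism. We restrict it to the set $\Omega$ of points $x$ in its domain with $T^n(x)\in F$ and $T'^n(\phi(x))\in F'$ for all $n\ge0$. The set $F\setminus\Omega$ is Lebesgue null, and so is its image under~$T^k$. Hence, for $\mu$-almost every~$y$, the number $N_k(y)$ counts the preimages of~$y$ in~$\Omega$. In the same way, $N'_k$ counts preimages in $\phi(\Omega)$. As $\phi$ is a bijective conjugacy, we get $N'_k\circ\phi=N_k$ almost everywhere.
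\ep\medbreak

We use the preimage law through the following remark. For $Q\in\mathbb{Z}[X]$, the function $Q(L)\one_F$ is a fixed linear combination of $N_0=\one_F,N_1,N_2,\dots$, and $\mu$ is equivalent to~$\lambda$ on~$F$. So, if $T$ and $T'$ have the same preimage law, then every pointwise relation between functions $Q(L)\one_F$ that holds almost everywhere on~$F$ also holds between the functions $Q(L')\one_{F'}$ almost everywhere on~$F'$, and conversely. We call this the \emph{transfer principle}.

The next identity underlies the density formulae in \cite{Parry,Gora}.

\begin{lemma}\label{l:rec}
For every $x\in[0,1]$, we have
\begin{equation}\label{e:rec}
L\one_{[0,x]}=b(x)+s(x)\,\one_{[0,T(x)]}\,,\quad\text{where}\quad b(x)=\beta x-s(x)\,T(x)\in\mathbb{Z}\,.
\end{equation}
In particular, for each $k\ge0$ there is a polynomial $Q_k\in\mathbb{Z}[X]$ with $\one_{[0,u_k]}=Q_k(L)1$.
\end{lemma}

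\proc{Proof.}
The interval $[0,x]$ contains $\lfloor\beta x\rfloor$ full branches. The remaining piece is mapped onto $[0,T(x)]$ if $s(x)=1$, onto $[T(x),1]$ if $s(x)=-1$, and is empty if $s(x)=0$. This gives~\eqref{e:rec}. Now set $Q_0=1$ and $Q_k=s_k\,(XQ_{k-1}-b(u_{k-1}))$.
\ep\medbreak

\begin{lemma}\label{l:support}
We have $F=[0,1]$ for every generalised $\beta$-transformation with $\beta\ge2$, for $T_\beta$ with $\beta>1$, for $V_\beta$ with $\beta>\sqrt2$, and for $T_{-\beta}$ with $\beta\ge\gamma_1$. For $T_{-\beta}$ with $\beta<\gamma_1$, we have
\[
F\subseteq[0,v_2]\cup[v_1,1]\,,
\]
with equality if $\beta\ge\gamma_2$.
\end{lemma}

\proc{Proof.}
The density of $T_\beta$ is positive~\cite{Renyi}, and $\lambda$ is invariant when $\beta$ is an integer. In general, $F$ contains an interval because $h$ has bounded variation, and $F$ contains all images of this interval.

Let $\beta>2$. An interval~$J$ that contains no full branch is cut into at most two pieces, so $T(J)$ contains an interval of length at least $\beta\lambda(J)/2$. Hence some image of~$J$ contains a full branch, and $F=[0,1]$.

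We may regard $V_\beta$ as the continuous map $|\beta x-1|$. Unless both $J$ and $V_\beta(J)$ contain $1/\beta$, we have $\lambda(V_\beta^2(J))\ge\beta^2\lambda(J)/2$. For $\beta>\sqrt2$, some image $J'$ of~$J$ therefore satisfies $1/\beta\in J'\cap V_\beta(J')$. Then $V_\beta(J')\supseteq[0,1/\beta]$ and $V_\beta^2(J')=[0,1]$.

By \cite[Theorems~2.1 and~2.2]{LS}, the density of $T_{-\beta}$ vanishes on a finite union $G$ of intervals, and $T_{-\beta}$ is locally eventually onto on the complement of~$G$. So $F$ is this complement. Moreover, $G$ is empty for $\beta\ge\gamma_1$, equals $(v_2,v_1)$ for $\gamma_2\le\beta<\gamma_1$, and contains $(v_2,v_1)$ for $\beta<\gamma_2$.
\ep\medbreak

\begin{lemma}\label{l:multinacci}
Let $1<\beta<2$. Then $\beta$ is a multinacci number if and only if no $t_k$ lies in $(0,1/\beta)$, and this is equivalent to~\textup{(i)}. Condition \textup{(ii)} implies $\beta=\gamma_1$.
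\end{lemma}

\proc{Proof.}
As long as $t_k>1/\beta$, we have $0<t_{k+1}=\beta t_k-1\le t_k-(2-\beta)$. Let $k$ be the first index with $t_k\le1/\beta$. If $t_k=1/\beta$, then $\beta^{k+1}=\beta^k+\dots+1$, the orbit continues with~$0$, and (i) holds. Otherwise $t_k\in(0,1/\beta)$ and $t_{k+1}>t_k$. The multinacci number with exponent~$n$ is in the first case, since $t_k=\beta^{-1}+\dots+\beta^{-(n-k)}$ for $k<n$.

We have $v_1=2-\beta\in(0,1/\beta)$ and $v_2=1-\beta v_1>0$. If $v_2<v_1$, then $v_3=1-\beta v_2>v_2$. So (ii) forces $v_2=v_1$, that is, $\beta=\gamma_1$.
\ep\medbreak

\section{Construction of the isomorphisms}\label{s:constr}
All our isomorphisms come from symbolic codings.

\begin{lemma}\label{l:coding}
Let $(K_a)_{a\in\mathcal{A}}$ be a finite family of disjoint open intervals on which $T$ is affine. Assume that their union has full $\mu$-measure and is mapped into itself up to a finite set. Let $(K'_a)_{a\in\mathcal{A}}$ be such a family for~$T'$. If there is a constant $c>0$ with
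\[
\lambda\Big(\bigcap_{i=1}^kT'^{-(i-1)}K'_{a_i}\Big)=c\;\lambda\Big(\bigcap_{i=1}^kT^{-(i-1)}K_{a_i}\Big)
\]
for all words $a_1\cdots a_k$, then $T\cong T'$, by an isomorphism that carries the normalised Lebesgue measure of $\bigcup K_a$ to that of $\bigcup K'_a$.
\end{lemma}

\proc{Proof.}
The coding maps $\pi,\pi'$ with values in $\mathcal{A}^{\mathbb{N}}$ are defined outside countable subsets of the two unions. They are injective because $\beta>1$, so they have Borel images and Borel inverses. They conjugate $T$ and $T'$ to the shift, and they send the two normalised Lebesgue measures to the same measure. Hence $\phi=\pi'^{-1}\circ\pi$ is defined almost everywhere and is a conjugacy. The measure $\phi_*\mu$ is invariant and absolutely continuous, so it equals~$\mu'$.
\ep\medbreak

\begin{prop}\label{p:same}
Two generalised $\beta$-transformations with the same sign sequence are isomorphic.
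\end{prop}

\proc{Proof.}
The orbit of~$1$ is the same for both maps. Let $K_a=K'_a=\big(\frac a\beta,\frac{a+1}\beta\big)\cap(0,1)$ for $0\le a<\lceil\beta\rceil$. Consider an open interval~$J$ with endpoints in $A=\{0\}\cup\{u_k\mid k\ge0\}$. We claim that $T(J\cap K_a)=T'(J\cap K_a)$, and that this set is empty or again such an interval.

If $\big(\frac a\beta,\frac{a+1}\beta\big)$ contains some~$u_k$, then $E_a=s_{k+1}=E'_a$, the two maps agree on~$K_a$, and the claim is clear. Otherwise $K_a$ is a full branch and $J\cap K_a$ is empty or equal to~$K_a$. Both images are then empty, or both are $(0,1)$.

By induction, the two cylinders of a word of length~$k$ have the same image under the $k$-th iterates. They thus have the same length, and Lemma~\ref{l:coding} applies.
\ep\medbreak

\begin{lemma}\label{l:markov}
Let $A\supseteq\{0,1\}$ be a finite set with $T(A)\subseteq A$. Let $R_0,\dots,R_n$ be components of $[0,1]\setminus A$ whose union has full $\mu$-measure, and assume that $L\one_{R_i}=\sum_jm_{ij}\one_{R_j}$ for all~$i$. If $T'$ has such data with the same matrix $(m_{ij})$ and with $\lambda(R'_i)=c\,\lambda(R_i)$ for all~$i$, then the hypotheses of Lemma~\ref{l:coding} are satisfied.
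\end{lemma}

\proc{Proof.}
The image of each affine piece of~$R_i$ has its endpoints in~$A$. Hence $R_i$ splits into intervals $K_{(i,j,l)}$, $1\le l\le m_{ij}$, that are mapped affinely onto~$R_j$. The cylinder of a word $(i_1,j_1,l_1)\cdots(i_k,j_k,l_k)$ has length $\beta^{-k}\lambda(R_{j_k})$ if $j_r=i_{r+1}$ for all $r<k$, and is empty otherwise. The same holds for~$T'$.
\ep\medbreak

\begin{prop}\label{p:monotone}
If $\beta$ satisfies \textup{(i)} or \textup{(ii)}, then $T_\beta\cong T_{-\beta}$, by an isomorphism that preserves~$\lambda$ on $[0,1]$. Moreover, the non-increasing orbit is eventually constant.
\end{prop}

\proc{Proof.}
For integers~$\beta$, we have $t_1=v_1=0$, and Proposition~\ref{p:same} applies. Let $\beta\notin\mathbb{Z}$. Choose $\varepsilon=\pm1$ such that the orbit $(u_k)$ of~$1$ under $T=T_{\varepsilon\beta}$ is non-increasing, and let $T'=T_{-\varepsilon\beta}$. The differences $p_k=u_{k-1}-u_k$ tend to~$0$, and $p_{k+1}-\varepsilon\beta p_k\in\mathbb{Z}$. So $p_{k+1}=\varepsilon\beta p_k$ for large~$k$, which forces $p_k=0$. There is thus an $n\ge1$ with
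\[
1=u_0>u_1>\dots>u_n>0\,,\qquad u_{n+1}\in\{0,u_n\}\,.
\]

Set $w_{-1}=0$ and $w_k=u_0-u_1+\dots+(-1)^ku_k$ for $0\le k\le n+1$. Let $J_k$ be the interval with endpoints $w_{k-1}$ and~$w_k$. It has length~$u_k$, and
\[
[0,1]=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_n\,,\qquad \one_{J_k}=(-1)^k\big(\one_{[0,w_k]}-\one_{[0,w_{k-1}]}\big)\,.
\]
The interval $J_{n+1}$ is null if $u_{n+1}=0$, and equal to~$J_n$ if $u_{n+1}=u_n$.

From $\varepsilon\beta u_i-u_{i+1}\in\mathbb{Z}$ we get $T'(w_k)-w_{k+1}\in\mathbb{Z}$ for $-1\le k\le n$. As $w_{n+1}\in\{w_n,w_{n-1}\}$, the set $A'=\{w_{-1},w_0,\dots,w_n\}$ is forward invariant under~$T'$. By~\eqref{e:rec}, we also have $L'\one_{[0,w_k]}\equiv-\varepsilon\one_{[0,w_{k+1}]}$. Hence
\[
L'\one_{J_k}\equiv\varepsilon\,\one_{J_{k+1}}\,,\qquad\text{while}\qquad L\one_{[0,u_k]}\equiv\varepsilon\,\one_{[0,u_{k+1}]}\qquad(0\le k\le n)\,.
\]
Integration shows that the omitted constant is $\beta u_k-\varepsilon u_{k+1}$ in both relations.

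The linear map $\one_{[0,u_k]}\mapsto\one_{J_k}$, $0\le k\le n$, therefore intertwines $L$ and~$L'$. The components of $[0,1]\setminus\{0,u_0,\dots,u_n\}$ are $R_k=(u_{k+1},u_k)$, $k<n$, and $R_n=(0,u_n)$. Their indicator functions are sent to those of $R'_k=J_k\setminus J_{k+1}$, $k<n$, and $R'_n=J_n$. These are the components of $[0,1]\setminus A'$, and $\lambda(R'_k)=\lambda(R_k)$. Lemmas~\ref{l:markov} and~\ref{l:coding} finish the proof.
\ep\medbreak

\section{Two chains of sets}\label{s:chains}
This section contains the main step of the classification.

\begin{prop}\label{p:chains}
Let $T$ and $T'$ be generalised $\beta$-transformations with $\beta\notin\mathbb{Z}$, with $F=F'=[0,1]$, and with the same preimage law.
\begin{enumerate}
\item If $s_1=s'_1$, then the two sign sequences are equal.
\item If $s_1\ne s'_1$, then one sign sequence is positive, the other is negative, and one of the sequences $(u_k)$, $(u'_k)$ is non-increasing.
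\end{enumerate}
\end{prop}

\proc{Proof.}
Call a subset of $[0,1]$ \emph{proper} if neither it nor its complement is null, and call two sets \emph{comparable} if one contains the other. A proper set and its complement cannot both be comparable with a given proper set.

Let $X_k=[0,u_k]$ and $x_k=\one_{X_k}$. Let $Q'_k$ be the polynomials of Lemma~\ref{l:rec} for~$T'$, and set $y_k=Q'_k(L)1$. By the transfer principle, $y_k$ is the indicator function of a set~$Y_k$, and $Y_k\subseteq Y_l$ holds if and only if $u'_k\le u'_l$. Thus the $X_k$ are pairwise comparable, the $Y_k$ are pairwise comparable, $x_0=y_0=1$, and
\begin{equation}\label{e:two}
Lx_{k-1}\equiv s_kx_k\,,\qquad Ly_{k-1}\equiv s'_ky_k\qquad(k\ge1)\,.
\end{equation}
For $k\ge1$, the set $X_k$ is proper if $s_k\ne0$ and empty if $s_k=0$, and similarly for~$Y_k$. In particular, $X_1$ and $Y_1$ are proper, and $s_1x_1\equiv s'_1y_1$.

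\medskip\noindent
\textbf{Case 1:} $s_1=s'_1$.
Then $X_1=Y_1$. Suppose that $X_k=Y_k$ for some $k\ge1$. By~\eqref{e:two}, $s_{k+1}x_{k+1}\equiv s'_{k+1}y_{k+1}$, so the two signs vanish simultaneously. If they were non-zero and opposite, then $X_{k+1}$ and $Y_{k+1}$ would be complementary proper sets, both comparable with~$X_1$. Hence $s_{k+1}=s'_{k+1}$ and $X_{k+1}=Y_{k+1}$. This proves~(1).

\medskip\noindent
\textbf{Case 2:} $s_1=\varepsilon$ and $s'_1=-\varepsilon$.
Then $x_1+y_1=1$. Applying $L$ gives
\begin{equation}\label{e:second}
s_2x_2+s'_2y_2\equiv\varepsilon x_1\equiv-\varepsilon y_1\,.
\end{equation}
The situation is symmetric in $T$ and~$T'$.

If $X_2$ is empty, then $Y_2$ is $Y_1$ or its complement. By comparability, $Y_2=Y_1$ and $s'_2=-\varepsilon$. So $u_2=0$, the point $u'_1$ is fixed by~$T'$, and (2) holds. The same argument applies if $Y_2$ is empty.

Assume now that $X_2$ and $Y_2$ are proper. By~\eqref{e:second}, the function $\varepsilon x_1-s_2x_2$ takes exactly two values, and they differ by~$1$. This excludes $X_2=X_1$. As $x_1+x_2$ then takes three values, we have $s_2=\varepsilon$. By symmetry, $s'_2=-\varepsilon$, so $y_2\equiv x_2-x_1$. If $X_2\subsetneq X_1$, then $y_2=1-x_1+x_2$. If $X_2\supsetneq X_1$, then $Y_2=X_2\setminus X_1\subsetneq Y_1$ and $x_2=1-y_1+y_2$. After exchanging $T$ and $T'$ if necessary, the following statement holds for $k=2$:
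\begin{equation}\label{e:H}
\begin{gathered}
X_0\supsetneq X_1\supsetneq\dots\supsetneq X_k\ne\emptyset\,,\quad\text{and, for }1\le i\le k,\\
s_i=\varepsilon\,,\quad s'_i=-\varepsilon\,,\quad y_i=x_0-x_1+\dots+(-1)^ix_i\,.
\end{gathered}
\end{equation}

Assume \eqref{e:H} for some $k\ge2$. Let $R_i=X_i\setminus X_{i+1}$ for $i<k$, and $R_k=X_k$. None of these sets is null. The function $y_k$ equals $1$ on~$R_i$ for even~$i$, and $0$ for odd~$i$. Moreover, $Y_1=R_0$, and $Y_2$ is the complement of~$R_1$. Applying $L$ to $y_k-y_{k-1}=(-1)^kx_k$, we obtain
\begin{equation}\label{e:g}
-\varepsilon s'_{k+1}\,y_{k+1}\equiv g:=y_k+\eta\,x_{k+1}\,,\qquad\text{with}\quad\eta=(-1)^{k+1}\varepsilon s_{k+1}\,.
\end{equation}
So $g$ takes at most two values. If it takes two, then $Y_{k+1}$ is one of its level sets.

We claim that $X_{k+1}\subseteq X_k$. Otherwise $\eta=\pm1$, and $X_{k+1}$ contains $R_k$ and a non-null part of~$R_{k-1}$. Hence the values of~$g$ are $\eta$ and $\eta+1$. The complement $W$ of $X_{k+1}$ has a non-null intersection with~$R_0$, on which $g=1$. It follows that $\eta=1$ and that $g$ does not vanish. Then $W$ does not meet~$R_1$, so $X_{k+1}\supseteq X_1$ and $W\subseteq R_0$. We now have
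\[
g=1\ \text{on}\ W\cup R_1\,,\qquad g=2\ \text{on}\ R_2\,.
\]
The set $\{g=2\}$ contains $R_2$ and misses~$W$, so it is not comparable with~$Y_1$. The set $\{g=1\}$ contains $R_1$ and misses~$R_2$, so it is not comparable with~$Y_2$. Neither set can be $Y_{k+1}$, which proves the claim.

Consequently, $g=1$ on $R_0$ and $g=0$ on~$R_1$, so these are the two values of~$g$. The set $\{g=0\}$ is not comparable with~$Y_1$. Therefore $y_{k+1}=g$ and $s'_{k+1}=-\varepsilon$. If $X_{k+1}$ is not empty, then $g\in\{0,1\}$ on $X_{k+1}\subseteq R_k$ forces $\eta=(-1)^{k+1}$, that is, $s_{k+1}=\varepsilon$. Three possibilities remain.
\begin{itemize}
\item If $X_{k+1}$ is empty, then $u_{k+1}=0$ and $u'_{k+1}=u'_k$.
\item If $X_{k+1}=X_k$, then $u_{k+1}=u_k$ and $u'_{k+1}=u'_{k-1}$.
\item Otherwise, \eqref{e:H} holds for $k+1$.
\end{itemize}
In the first two cases, the orbits meet no new non-zero points after time~$k$, so no new non-zero signs occur, and (2) holds. If neither case ever arises, then \eqref{e:H} holds for all~$k$, which also gives~(2).
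\ep\medbreak

\section{The effect of the gaps}\label{s:gaps}
In this section, $1<\beta<\gamma_1$. For each of the four maps, $N_1$ takes the values $1$ and~$2$ on~$F$. The set
\[
D=\{N_1=2\}\,,\qquad\one_D=(L-1)\one_F\,,
\]
is not null, since $\int N_1\,d\lambda=\beta\lambda(F)$. The transfer principle applies to the functions $L^k\one_D$.

We first describe the beginning of the orbit $(v_k)$. The first branch of $T_{-\beta}$ has the fixed point $p=1/(\beta+1)$, and $p<v_1<1/\beta$. Up to and including the first index $k\ge1$ with $v_k\ge1/\beta$, we have
\[
v_k=p+(-\beta)^{k-1}\,\frac{1+\beta-\beta^2}{\beta+1}\,.
\]
Since $1/\beta-p=1/(\beta(\beta+1))$, this index is $2j+1$, where $j\ge1$ is minimal with $\beta^{2j+1}(1+\beta-\beta^2)\ge1$. Thus
\begin{equation}\label{e:order}
0<v_{2j}<\dots<v_4<v_2<v_1<v_3<\dots<v_{2j-1}<1/\beta\le v_{2j+1}<1\,.
\end{equation}
By~\eqref{e:iii}, condition (iii) holds if and only if $v_{2j+1}=1/\beta$.

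\begin{prop}\label{p:gap}
Let $1<\beta<\gamma_1$. If \textup{(iii)} holds, then $T_\beta\cong T_{-\beta}$. Otherwise, the two maps have different preimage laws.
\end{prop}

\proc{Proof.}
Unless stated otherwise, $L$, $F$ and $D$ refer to $T_{-\beta}$.

\medskip\noindent
\textbf{Case 1:} $\beta<\gamma_2$.
We have
\[
v_3-\tfrac1\beta=\tfrac{\beta-1}{\beta}\,(1+\beta^2-\beta^3)>0\,,\qquad v_3-v_4=(\beta-1)(1+\beta-\beta^3)>0\,,
\]
so (iii) fails. The second branch of $T_{-\beta}$ has image $[v_1,1]$. By Lemma~\ref{l:support}, the first branch maps its part of~$F$ into $[0,v_2]\cup[v_3,1]$. Hence $D\subseteq[v_3,1]$, and $L\one_D$ is supported in $[v_1,v_4]$. This gives $\one_D\cdot L\one_D=0$. For~$T_\beta$, on the other hand, $D=[0,\beta-1]$ and $L\one_D=\one_{[0,\beta(\beta-1)]}\ge\one_D$. The preimage laws are therefore different.

\medskip\noindent
\textbf{Case 2:} $\gamma_2\le\beta<\gamma_1$.
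Let $w=2-\beta v_{2j+1}\in(v_1,1]$, and set
\[
X_{2i}=[0,v_{2i+2}]\cup[v_1,1]\,,\quad X_{2i+1}=[v_{2i+3},1]\quad(0\le i<j)\,,\qquad X_{2j}=[v_1,w]\,.
\]
Write $x_k=\one_{X_k}$. By Lemma~\ref{l:support}, $X_0=F$. From~\eqref{e:order}, we get $L\one_{[v_1,1]}=\one_F$ and
\begin{equation}\label{e:gaprec}
Lx_{2i}=x_0+x_{2i+1}\,,\qquad Lx_{2i+1}=x_{2i+2}\qquad(0\le i<j)\,.
\end{equation}
None of $x_1,\dots,x_{2j}$ is constant on~$F$.

Suppose that the two preimage laws agree. Lemma~\ref{l:rec} for $T_\beta$ and the transfer principle provide pairwise comparable sets $Z_k\subseteq F$ such that $Z_0=F$ and $L\one_{Z_{k-1}}-\one_{Z_k}$ is constant on~$F$. A non-constant function can be written in at most one way as a constant plus an indicator function. So \eqref{e:gaprec} gives $Z_k=X_k$ for $k\le2j$. In particular, $[v_1,w]$ is comparable with $X_1=[v_3,1]$. As $v_1<v_3$, this forces $w=1$, which is~(iii).

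Conversely, let $w=1$. Then $Lx_{2j}=x_0$, the set $A=\{0,1,v_1,\dots,v_{2j+1}\}$ is forward invariant, and
\[
X_0\supsetneq X_2\supsetneq\dots\supsetneq X_{2j}\supsetneq X_1\supsetneq X_3\supsetneq\dots\supsetneq X_{2j-1}\,.
\]
The successive differences in this chain and its last member are the components of $[0,1]\setminus A$ other than the gap $(v_2,v_1)$. Put $\tau_k=\lambda(X_k)/\lambda(F)$. Integrating \eqref{e:gaprec} and $Lx_{2j}=x_0$, we obtain
\[
\beta\tau_{2i}=1+\tau_{2i+1}\,,\quad\beta\tau_{2i+1}=\tau_{2i+2}\quad(0\le i<j)\,,\qquad\beta\tau_{2j}=1\,.
\]
Since $\tau_0=1$ and $0<\tau_k<1$ for $k\ge1$, this shows that $t_k=\tau_k$ for $k\le2j$ and $t_{2j+1}=0$. By~\eqref{e:rec}, the functions $\one_{[0,t_k]}$ satisfy the same relations for $T_\beta$ as the $x_k$ do for $T_{-\beta}$. The two chains are ordered in the same way and have proportional measures. Lemmas~\ref{l:markov} and~\ref{l:coding} give $T_\beta\cong T_{-\beta}$.
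\ep\medbreak

\begin{prop}\label{p:V}
The preimage law of $V_\beta$ differs from that of $T_\beta$ for $\beta\le\sqrt2$, and from that of $T_{-\beta}$ for $\beta<\gamma_1$.
\end{prop}

\proc{Proof.}
For~$V_\beta$, we have $D\subseteq[0,\beta-1]$. If $\beta\le\sqrt2$, then $\beta-1\le p$, and $V_\beta$ exchanges $[0,p]$ and $[p,1]$. So $\one_D\cdot L^k\one_D=0$ for all odd~$k$. The maps $T_\beta$ and $T_{-\beta}$ are exact, by~\cite{Rohlin} and \cite[Corollary~2.3]{LS}, and hence mixing. For them, $\mu(D\cap T^{-k}D)>0$ for all large~$k$, so $\one_D\cdot L^k\one_D\ne0$.

Let now $\sqrt2<\beta<\gamma_1$. For~$V_\beta$, we have $F=[0,1]$, $D=[0,\beta-1]$ and $L\one_D=\one_{[1+\beta-\beta^2,1]}$. Since $1+\beta-\beta^2<\beta-1$, the function $\one_D+L\one_D$ is positive on~$F$. For~$T_{-\beta}$, note that $\sqrt2>\gamma_2$, so $D=[v_3,1]$ by~\eqref{e:gaprec}. A point slightly smaller than $v_2$ lies in $F\setminus D$, and its only preimage is close to~$v_1$, hence outside~$D$. So $\one_D+L\one_D$ vanishes on an interval in~$F$.
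\ep\medbreak

\section{Proofs of the main results}\label{s:proofs}
In the next three proofs, the necessity of the conditions is derived from the equality of the preimage laws alone. By Lemma~\ref{l:invariant}, this is enough.

\proc{Proof of Theorem~\ref{t:pm}.}
The conditions are sufficient by Propositions~\ref{p:monotone} and~\ref{p:gap}. Assume that the preimage laws agree. If $\beta$ is an integer, then (i) holds. If $\beta\ge\gamma_1$ is not an integer, then Lemma~\ref{l:support} and Proposition~\ref{p:chains}\,(2) give (i) or~(ii). If $\beta<\gamma_1$, then Proposition~\ref{p:gap} gives~(iii).
\ep\medbreak

\proc{Proof of Theorem~\ref{t:large}.}
Sufficiency follows from Propositions~\ref{p:same} and~\ref{p:monotone}. If $\beta$ is an integer, every sign sequence is zero. For the other bases, necessity follows from Lemma~\ref{l:support} and Proposition~\ref{p:chains}.
\ep\medbreak

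\proc{Proof of Theorem~\ref{t:small}.}
The interval $[2-\beta,1]$ is invariant under~$\Lambda_\beta$, and the map $x\mapsto(1-x)/(\beta-1)$ conjugates the restriction to~$V_\beta$. By uniqueness of the invariant measure, $\Lambda_\beta\cong V_\beta$.

The sign sequence of $V_\beta$ is positive if and only if no $t_k$ lies in $(0,1/\beta)$. By Lemma~\ref{l:multinacci}, this means that $\beta$ is a multinacci number. In that case $V_\beta\cong T_\beta\cong T_{-\beta}$, by Propositions~\ref{p:same} and~\ref{p:monotone}.

Conversely, let $V_\beta$ have the same preimage law as $T_\beta$ or $T_{-\beta}$. By Proposition~\ref{p:V} and Lemma~\ref{l:support}, both maps being compared have $F=[0,1]$. The first sign of $V_\beta$ is~$1$. In either case of Proposition~\ref{p:chains}, the sign sequence of $V_\beta$ is positive, so $\beta$ is a multinacci number. The pair $T_\beta$, $T_{-\beta}$ is covered by Theorem~\ref{t:pm} and Lemma~\ref{l:multinacci}.
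\ep\medbreak

\proc{Proof of Theorem~\ref{t:law}.}
One implication is Lemma~\ref{l:invariant}. The three preceding proofs show that two maps with the same preimage law appear in the lists of Theorems~\ref{t:large} and~\ref{t:small}, so they are isomorphic.
\ep\medbreak

\proc{Proof of Theorem~\ref{t:pisot}.}
Assume (i) or (ii), and let $\varepsilon$ and $p_k=u_{k-1}-u_k$ be as in the proof of Proposition~\ref{p:monotone}. We have $p_k\ge0$, $p_1>0$, $\sum_kp_k\le1$, and $p_k=0$ for all $k$ larger than some~$m$. Since $\varepsilon\beta+p_1$ and all $\varepsilon\beta p_k-p_{k+1}$ are integers, the monic polynomial
\[
(X-\varepsilon\beta)\,\big(X^m-p_1X^{m-1}-\dots-p_m\big)
\]
has integer coefficients. A root $\xi$ of the second factor with $|\xi|\ge1$ satisfies $\sum_kp_k\xi^{-k}=1$, which forces $\xi=1$. So the other conjugates of $\varepsilon\beta$ lie in the open unit disc.

In case (iii), $\beta$ is a root of $P+1$ with $P=X^{2j+1}(X^2-X-1)$. On the unit circle, $|P(z)|=|2i\operatorname{Im}z-1|\ge1$, with equality only at $z=\pm1$. By Rouch\'e's theorem, $P+\theta$ has exactly one root of modulus larger than~$1$ for $0<\theta<1$. Hence $P+1$ has at most one such root, and its roots on the unit circle are among~$\pm1$.
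\ep\medbreak

We end with examples. Condition (i) holds whenever the digits $\lfloor\beta t_k\rfloor$ of the $\beta$-expansion of~$1$ are non-increasing, a class of bases known from the work of Frougny and Solomyak~\cite{FS}. It contains the confluent Parry numbers and all quadratic Pisot numbers. The next two bases show that (ii) and (iii) are not covered by~(i), and the third shows that Theorem~\ref{t:pisot} has no converse.

\begin{prop}
We have $T_\beta\cong T_{-\beta}$ for $\beta^3=3\beta^2-2\beta+1$ and for $\beta^3=\beta^2+1$, although \textup{(i)} fails for both bases. For the Pisot number with $\beta^3=2\beta^2+1$, the two maps are not isomorphic.
\end{prop}

\proc{Proof.}
The first base is $\beta\approx2.3247$. Here $v_1=3-\beta>v_2=1/\beta>v_3=0$, so (ii) holds, while $t_1=\beta-2<t_2=\beta^2-2\beta$. The two Markov partitions are shown in Figure~\ref{f:1}.

The second base is $\beta\approx1.4656$, which is the case $j=1$ of~(iii), and $t_1<t_2=1/\beta$. The intervals $(1/\beta,1)$, $(v_1,1/\beta)$, $(0,v_2)$ for $T_{-\beta}$ correspond to $(0,t_1)$, $(t_1,t_2)$, $(t_2,1)$ for~$T_\beta$. For both maps, the first interval covers itself and the second, the second covers the third, and the third covers the first.

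The third base is $\beta\approx2.2056$. We have $t_1\approx0.206<t_2=1/\beta$ and $v_2\approx0.248<v_3=1/\beta$. Neither (i) nor (ii) holds, and $\beta>\gamma_1$ excludes~(iii).
\ep\medbreak

\end{document}
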